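\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\nP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Velocities of deep capillary solitary waves]{The range of velocities of two-dimensional deep capillary solitary water waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

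\begin{document}

\begin{abstract}
Deep capillary solitary waves with constant vorticity are known to exist when their velocity is close to an endpoint of the interval $(c_1,c_2)$ of subcritical velocities. We ask whether they exist throughout this interval. Let $c_*=(4\sigma\gamma)^{1/3}$, so that the interval is $(0,c_*)$ in the absence of gravity. If gravity is zero, or weak compared with the vorticity, we construct a smooth solitary wave for every velocity in $(c_1,\frac45c_*]$, and we show that its surface is a graph up to the velocity $\frac12c_*$. If instead the vorticity is weak or zero, the answer is negative for waves without self-intersections: no such wave has a small velocity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

We study an inviscid incompressible fluid that fills a planar domain $\Omega_t$ of infinite depth, below an asymptotically flat free surface $\Gamma_t$. The velocity $\mathbf u$ and the pressure $p$ satisfy
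\[
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p-(0,g),\qquad \operatorname{div}\mathbf u=0,\qquad \operatorname{curl}\mathbf u=\gamma\qquad\text{in }\Omega_t.
\]
The surface moves with the fluid, and on it $p$ equals $-\sigma$ times the curvature. The gravity $g\ge0$, the surface tension $\sigma>0$ and the vorticity $\gamma$ are constants.

We use the holomorphic coordinates of Ifrim--Tataru \cite{ITcap,ITvort}. A function on $\R$ is called holomorphic if its Fourier transform is supported in $(-\infty,0]$, and it is identified with its extension to the lower half-plane $\mathbb C_-$. Let $H$ be the Hilbert transform, $\nP=\frac12(1-iH)$ and $|D|=H\partial_\alpha$. The surface is parametrized by $Z=\alpha+W$, and $J=|Z_\alpha|^2$. In the form given by Rowan--Wan \cite{RW}, the holomorphic position $W$ and velocity potential $Q$ solve
\begin{equation}\label{e:WW}
\left\{\begin{aligned}
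&W_t+Z_\alpha\underline F+\tfrac{i\gamma}2W=0,\\
&Q_t-igW+\underline FQ_\alpha+i\gamma Q+\nP\Big[\frac{|Q_\alpha|^2}J\Big]-\tfrac{i\gamma}2T_1-2\sigma\nP\Im\Big[\frac{W_{\alpha\alpha}}{J^{1/2}Z_\alpha}\Big]=0,
\end{aligned}\right.
\end{equation}
where
\[
\underline F=\nP\Big[\frac{Q_\alpha-\bar Q_\alpha}J\Big]-\frac{i\gamma}2\nP\Big[\frac W{\bar Z_\alpha}+\frac{\bar W}{Z_\alpha}\Big],\qquad
T_1=\nP\Big[\frac{W\bar Q_\alpha}{\bar Z_\alpha}-\frac{\bar WQ_\alpha}{Z_\alpha}\Big].
\]
By a \emph{solitary wave of velocity $c$} we mean a solution $(W,Q)(\alpha+ct)$ such that $W\ne0$ and $Q$ are holomorphic functions in $H^2(\R)$ and $Z_\alpha$ has no zero in $\overline{\mathbb C_-}$. The wave is \emph{physical} if $Z$ is injective on $\overline{\mathbb C_-}$. We say that its surface is a \emph{graph} if $\Re Z_\alpha>0$ on $\R$. Such a wave is physical.

The linearization of the traveling wave problem at zero has the symbol
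\[
\sigma\xi^2-c^2|\xi|+a,\qquad a:=g+c\gamma.
\]
We call $c$ \emph{subcritical} if this symbol is positive, that is, if
\begin{equation}\label{e:sub}
c^4<4\sigma(g+c\gamma).
\end{equation}
The subcritical velocities form an interval $(c_1,c_2)$. No linear wave travels at such a velocity, so this is the natural range in which to look for solitary waves.

In irrotational deep water there are no solitary waves if either gravity or surface tension is absent, by Hur \cite{Hur12} and Ifrim--Tataru \cite{ITno}. When both are present, small waves with $c$ close to $c_1$ or $c_2$ were constructed by Iooss--Kirrmann \cite{IK}, Buffoni \cite{Buffoni} and Groves--Wahl\'en \cite{GW11}. The work closest to ours is that of Rowan--Wan \cite{RW}. For $g>0$ and every constant vorticity, they obtain two waves for each velocity $c_1+\epsilon^2$ or $c_2-\epsilon^2$ with $\epsilon$ small, by a reduction to the focusing nonlinear Schr\"odinger equation. For $g=0$ they treat the nonzero endpoint. In finite depth, small waves with constant vorticity were found by Groves--Wahl\'en \cite{GW15} and, without gravity, by Hsiao--Liang--To--Zhang \cite{HLTZ}. All these constructions take place in an unspecified neighborhood of a critical velocity.

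Is there a solitary wave for every $c\in(c_1,c_2)$? Our first theorem gives one on most of this interval when the vorticity is strong. The problem is invariant under $(c,\gamma,Q)\mapsto(-c,-\gamma,-Q)$, so we may take $\gamma>0$.

\begin{theorem}\label{t:exist}
There is an absolute constant $\delta>0$ with the following property. Let $\sigma,\gamma>0$ and $0\le g^3\le\delta\sigma\gamma^4$, and set $c_*=(4\sigma\gamma)^{1/3}$. Then for every
\[
c_1<c\le\tfrac45c_*
\]
the system \eqref{e:WW} has an $H^\infty$ solitary wave of velocity $c$. For every $c_1<c\le\frac12c_*$ it has one whose surface is a graph.
\end{theorem}

Our second theorem shows that, for physical waves, some assumption on the strength of the vorticity is necessary.

\begin{theorem}\label{t:nonexist}
There is an absolute constant $\delta>0$ such that, if $g,\sigma>0$ and
\[
\sigma\gamma^4\le\delta g^3,\qquad c^4\le\delta\sigma g,
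\]
then \eqref{e:WW} has no physical solitary wave of velocity $c$. In particular, physical solitary waves do not exist for all $c\in(c_1,c_2)$ when the vorticity is weak or zero.
\end{theorem}

Table \ref{table} compares these results with the earlier ones.

\begin{table}[htb]
\caption{Velocities of 2D deep capillary solitary waves, $\gamma\ge0$}\label{table}
\begin{tabular}{|c|c|c|}
\hline \textbf{Regime}&\textbf{Known existence}&\textbf{This article}\\
\hline $g=0$, $\gamma>0$&near $c_2=c_*$ \cite{RW}&existence on $(0,\frac45c_*]$\\
\hline $g>0$, $\sigma\gamma^4\gg g^3$&near $c_1$, $c_2$ \cite{RW}&existence on $(c_1,\frac45c_*]$\\
\hline $g>0$, $\sigma\gamma^4\ll g^3$&near $c_1$, $c_2$ \cite{IK,RW}&no physical wave near $c=0$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
\begin{enumerate}
\item For $g=0$, Theorem \ref{t:exist} involves no unspecified constant and covers four fifths of the subcritical interval. For $g>0$, the proportion covered tends to $\frac45$ as $g^3/(\sigma\gamma^4)\to0$. The range then contains all negative subcritical velocities, and also $c=0$.
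\item Theorem \ref{t:nonexist} assumes no smallness, symmetry or decay rate, and it allows overhanging profiles. For $\gamma=0$ it is consistent with the computations of Longuet-Higgins \cite{LH}, whose branch of solitary waves reaches a self-touching profile at a positive velocity.
\item Several cases remain open. We do not treat the velocities between $\frac45c_*$ and the neighborhood of $c_2$ covered in \cite{RW}, nor intermediate values of $\sigma\gamma^4/g^3$. For $c>\frac12c_*$ we prove that $Z$ is locally injective, but we do not exclude self-intersections.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{t:exist} is variational. As in \cite{RW}, the profile $U=\Im W$ solves a Babenko equation, which is quasilinear. We take $\varphi=\sqrt{Z_\alpha}$ as the unknown. This function is familiar from Crapper's explicit waves \cite{Crapper}. In terms of $\varphi$ the surface energy is exactly quadratic, and the action is a polynomial on a Hilbert space. Three difficulties remain. Palais--Smale sequences may be unbounded. They may concentrate by shedding a drop of fluid, much as spheres split off from surfaces of constant mean curvature \cite{BC}. Finally, $\varphi$ may vanish at a critical point.

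Drops are excluded by P\'olya's inequality for the torsional rigidity \cite{Polya}. The other two difficulties are resolved by one identity. If $g=0$, the action of a critical point is given by
\begin{equation}\label{e:intro}
4I=\Big(3\sigma-\frac{c^3}\gamma\Big)\int(1-\cos\theta)\,ds+\frac c{2\gamma}\int(q-c)^2\,ds+\frac{2\pi\sigma c}\gamma N.
\end{equation}
Here $\theta$ is the inclination of the surface, $q$ is the relative velocity along it, and $N$ counts the zeros of $\varphi$. Struwe's monotonicity method \cite{Struwe} by itself gives only almost every value of a parameter, as in the work of Smets--van den Berg \cite{SvdB} on homoclinic orbits. The a priori bound contained in \eqref{e:intro} lets us reach every velocity. The identity also shows that a zero of $\varphi$, or a vertical tangent, costs more action than an explicit mountain pass path.

Section \ref{s:Babenko} sets up the variational problem, and Section \ref{s:Identity} proves \eqref{e:intro} and the resulting lower bounds. Section \ref{s:Compact} is devoted to compactness. We construct the waves with $c$ comparable to $c_*$ in Section \ref{s:Large} and the remaining ones in Section \ref{s:Small}. Theorem \ref{t:nonexist} is proved in Section \ref{s:Non}.

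\section{The Babenko equation and the functional setting}\label{s:Babenko}

In this section we identify the solitary waves with those critical points of the action for which $\varphi$ has no zero.

\subsection{The Bernoulli condition}
Let $U=\Im W$, so that $Z_\alpha=1+|D|U+iU_\alpha$. Let $S$ and $Y$ be the holomorphic functions with
\[
\Im S=cU+\tfrac\gamma2U^2,\qquad \Im Y=\Pi(U):=\tfrac a2U^2+\tfrac{\gamma^2}6U^3,
\]
and set
\[
A_k(\alpha)=\frac1{2\pi}\int\frac{(U(\alpha)-U(\beta))^k}{(\alpha-\beta)^2}\,d\beta .
\]
The integral formula for $|D|$ gives $A_2=U|D|U-\frac12|D|U^2$ and $2A_3=3U^2|D|U-3U|D|U^2+|D|U^3$. We define
\begin{align}
E&=\Pi'(U)\Re Z_\alpha+|D|\Pi(U)-(c+\gamma U)|D|\Im S\label{e:E1}\\
&=\Pi'(U)+|D|(gU^2-c^2U)+gA_2+\tfrac{\gamma^2}3A_3,\label{e:E2}\\
w&=(c+\gamma U)Z_\alpha-S_\alpha=c+\gamma(U+A_2),\qquad
\cP=\big(gU-\tfrac12c^2\big)J+\tfrac12w^2.\notag
\end{align}
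These functions are real. Substitute $|D|\Pi(U)=Y_\alpha-i\Pi'(U)U_\alpha$ and $|D|\Im S=(c+\gamma U)\Re Z_\alpha-w$ in \eqref{e:E1}, and multiply by $Z_\alpha$. This gives
\begin{equation}\label{e:RH}
EZ_\alpha=\cP+Y_\alpha Z_\alpha-\tfrac12S_\alpha^2 .
\end{equation}
For $\sigma=0$, this is the known link between the Babenko and Bernoulli equations; see \cite{CSV}.

\begin{lemma}\label{l:Bern}
Let $W,Q\in H^2$ be holomorphic, with $Z_\alpha=|Z_\alpha|e^{i\theta}$ free of zeros in $\overline{\mathbb C_-}$. Then $(W,Q)(\alpha+ct)$ solves \eqref{e:WW} if and only if $Q=-S$ and
\begin{equation}\label{e:Bern}
\sigma\theta_\alpha|Z_\alpha|=\cP.
\end{equation}
In this case
\begin{equation}\label{e:Bab}
E=\sigma(\sin\theta)_\alpha+\sigma|D|(1-\cos\theta),
\end{equation}
and the holomorphic function $\Phi$ with $\Im\Phi=\Pi(U)-\sigma(1-\cos\theta)$ satisfies
\begin{equation}\label{e:force}
\Phi_\alpha Z_\alpha=\tfrac12S_\alpha^2\quad\text{in }\mathbb C_-.
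\end{equation}
\end{lemma}

\begin{proof}
A holomorphic $L^2$ function vanishes if its real part or its imaginary part does. After division by $Z_\alpha$, the first equation of \eqref{e:WW} has imaginary part $J^{-1}\Im(Q+S)_\alpha=0$. So it is equivalent to $Q=-S$. It also gives $c+\underline F=(c-\frac{i\gamma}2W)/Z_\alpha$. The real part of the second equation is then
\[
(c+\gamma U)\Re\frac{Q_\alpha}{Z_\alpha}+\frac{|Q_\alpha|^2}{2J}+\gamma\Im S+gU-\frac{\sigma\theta_\alpha}{|Z_\alpha|}=0.
\]
Since $c+\gamma U+Q_\alpha/Z_\alpha=w/Z_\alpha$, this is \eqref{e:Bern}. Finally, \eqref{e:RH} and \eqref{e:Bern} give $\sigma\theta_\alpha e^{-i\theta}=E-Y_\alpha+S_\alpha^2/(2Z_\alpha)$. The imaginary part of this relation gives \eqref{e:force}, and its real part then gives \eqref{e:Bab}.
\end{proof}

Equation \eqref{e:Bab} is the Babenko equation of \cite{RW}.

\subsection{Functional setting}
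Let $\cH$ be the real Hilbert space of holomorphic functions in $H^1(\R)$, with norm $\|\cdot\|$. Let $\cA=C_0(\R)\cap H^{1/2}(\R)$, and write $\|\cdot\|_p$ for the $L^p$ norm. For holomorphic $f,k\in L^2$ we have $\int fk=0$, so
\[
B(f,k)(\alpha)=\int_{-\infty}^\alpha fk
\]
is holomorphic and vanishes at $\pm\infty$.

\begin{lemma}\label{l:B}
Let $k\in L^2$ be holomorphic, $V\in\cH$ and $B=B(k,V_\alpha)$. Then
\begin{equation}\label{e:B}
\|B\|_\infty\le\|kV_\alpha\|_1,\qquad \|B\|_{\dot H^{1/2}}^2\le\|B\|_\infty\|kV_\alpha\|_1,\qquad\|B\|_2\lesssim\|k\|_2\|\hat V\|_1 .
\end{equation}
If $k_n$ and $V_n$ are bounded in $L^2$ and $\cH$, and $B(k_n,V_{n,\alpha})\to0$ uniformly, then it tends to zero in $\cA$.
\end{lemma}

\begin{proof}
The first bound is clear, and the second follows from $\|B\|^2_{\dot H^{1/2}}=|\int\bar BB_\alpha|$. All frequencies have the same sign, so $|\hat B(\xi)|\lesssim\int_\xi^0|\hat k(\xi-\eta)||\hat V(\eta)|\,d\eta$. This gives the third bound. It also gives $\|\hat B\|_{L^2(-\epsilon,0)}\lesssim\epsilon^{1/2}\|k\|_2\|V\|_2$, which together with the second bound proves the last claim.
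\end{proof}

To each $V\in\cH$ we associate
\[
f=\tfrac12V_\alpha,\qquad\varphi=1+f,\qquad W=V+B(f,f),\qquad U=\Im W\in\cA .
\]
Thus $Z_\alpha=\varphi^2$ and $|D|U=2\Re f+\Re f^2$. The excess length of the surface is
\[
\Lambda(V)=\int\big(|Z_\alpha|-\Re Z_\alpha\big)=2\|\Im f\|_2^2=2\|\Re f\|_2^2=\|f\|_2^2 .
\]
Write $[U]=U(\alpha)-U(\beta)$ and $d\nu=\frac{d\alpha\,d\beta}{2\pi(\alpha-\beta)^2}$, and put
\begin{gather*}
\cK(U)=\int U|D|U=\iint[U]^2d\nu,\qquad \cC(U)=\int U^2|D|U=\iint[U^2][U]\,d\nu,\\
\cT(U)=\frac16\int U^3|D|U-\frac18\int U^2|D|U^2=\frac1{24}\iint[U]^4d\nu .
\end{gather*}
The \emph{action} is
\[
I(V)=\sigma\Lambda(V)+\cF(U),\qquad \cF(U)=\int\Pi(U)-\frac{c^2}2\cK(U)+\frac g2\cC(U)+\gamma^2\cT(U).
\]
The double integrals show that $\cF$ is a continuous polynomial on $\cA$. Hence $I$ is a continuous polynomial on $\cH$. Condition \eqref{e:sub} says that $I''(0)$ is positive definite. Formula \eqref{e:E2}, with $|D|U^2=2U|D|U-2A_2$, defines $E\in L^1+L^2$, and $\cF'(U)v=\int Ev$ for $v\in\cA$. Therefore
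\begin{equation}\label{e:dI}
I'(V)\dot V=2\sigma\Re\int\bar fk+\int E\,\Im\dot W,\qquad k=\tfrac12\dot V_\alpha,\quad\dot W=\dot V+2B(f,k).
\end{equation}
Note that $\dot W_\alpha=2\varphi k$.

\subsection{Critical points}

\begin{proposition}\label{p:crit}
Let $V$ be a critical point of $I$.
\begin{enumerate}
\item $V,W\in H^\infty$. If $\sigma=\gamma=1$, $|c|,g\le1$ and $\|V\|$ is below an absolute constant, then $\|f\|_\infty\lesssim\|V\|$.
\item $\varphi$ has finitely many zeros in $\overline{\mathbb C_-}$, each of finite order. Hence $\varphi/\bar\varphi=e^{i\theta}$ on $\R$ for a smooth $\theta$ with $\theta(-\infty)=0$.
\item The Bernoulli condition \eqref{e:Bern} holds.
\end{enumerate}
If $V\neq0$ and $\varphi$ has no zero in $\overline{\mathbb C_-}$, then $(W,-S)$ is a solitary wave. Every solitary wave arises in this way.
\end{proposition}

\begin{proof}
(1) Let $F(t)=|\hat f(-t)|$. Take $\hat k\in C_c^\infty(-\infty,0)$ in \eqref{e:dI} and use Parseval's formula. We get
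\begin{equation}\label{e:Four}
F(t)\lesssim\frac{|\hat E(t)|}t+\int_0^\infty\frac{|\hat E(t+\tau)|}{t+\tau}F(\tau)\,d\tau,\qquad t>0.
\end{equation}
Write $E=E_1+E_2$ with $\|E_1\|_1$ small and $E_2\in L^2$. For $t\ge1$, \eqref{e:Four} gives
\[
F(t)\le C\|E_1\|_1\int_1^\infty\frac{F(\tau)}{t+\tau}\,d\tau+F_0(t),\qquad F_0\in(L^{4/3}\cap L^2)(1,\infty).
\]
By Hilbert's inequality, the integral operator here is a contraction on $L^2$ and on $L^{4/3}$. Iterating the inequality gives $F\in L^{4/3}$. Hence $f\in L^4$, $U\in H^1$, and $E\in L^2$ by \eqref{e:E1}. Now \eqref{e:Four} gives $tF\in L^2+L^4$, so $F\in L^1$. From then on, $E\in H^j$ implies $f\in H^{j+1}$ by \eqref{e:Four}, and thus $E\in H^{j+1}$. If $\|V\|$ is small, we can take $\|E_1\|_1+\|E_2\|_2\lesssim\|V\|$, and the same steps give $\|F\|_1\lesssim\|V\|$.

(2) Let $G=\int_0^\alpha E$, which is real, smooth and $O(|\alpha|^{1/2})$. For $k$ as above, \eqref{e:dI} reads $\Re\int(\sigma\bar f+iG\varphi)k=0$. So $\psi=\sigma\bar\varphi+iG\varphi$ extends holomorphically to $\mathbb C_-$, smoothly up to $\R$. Extend $\varphi$ continuously to the upper half-plane by
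\[
\sigma\varphi(z)=\overline{\psi(\bar z)}+iG(\Re z)\overline{\varphi(\bar z)} .
\]
The vector $\mathbf v(z)=(\varphi(z),\overline{\varphi(\bar z)})$ is locally Lipschitz and satisfies $|\bar\partial\mathbf v|\le C|\mathbf v|$. By the Carleman similarity principle \cite{FHS}, such a vector is locally the product of a continuous invertible matrix and a holomorphic vector. Hence the real zeros of $\varphi$ have finite order. All zeros in $\overline{\mathbb C_-}$ are therefore isolated, and $\varphi\to1$ at infinity.

(3) For $v\in\cH$ take $\dot V=v+2vf-B(f,v_\alpha)\in\cH$. Then $k=v\varphi_\alpha+\frac12v_\alpha\varphi$ and $\dot W=vZ_\alpha$. Products of holomorphic $L^2$ functions have integral zero. An integration by parts and \eqref{e:RH} thus give
\begin{equation}\label{e:inner}
I'(V)\dot V=\int\big(\cP-2\sigma\Im(\varphi_\alpha\bar\varphi)\big)\Im v .
\end{equation}
Since $2\Im(\varphi_\alpha\bar\varphi)=\theta_\alpha|Z_\alpha|$, we obtain \eqref{e:Bern}. If $\varphi$ has no zero, Lemma \ref{l:Bern} applies.

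Conversely, given a solitary wave, let $f=\sqrt{Z_\alpha}-1\in\cH$ and $n(t)=\|\hat f\|_{L^2(-t,0)}$. We have $|\widehat{f^2}(-t)|\lesssim n(t)^2$ and $2f=W_\alpha-f^2$. So $n(t)\lesssim t+t^{1/2}n(t)^2$, and $n(t)\lesssim t$ for small $t$. It follows that $V=W-B(f,f)\in\cH$. Every $\dot V\in\cH$ has the form used in (3), with $v=\dot W/Z_\alpha$. Hence $I'(V)=0$ by \eqref{e:inner}.
\end{proof}

\section{Lower bounds for the action}\label{s:Identity}

In this section $c$ is subcritical and $V$ is a critical point. We begin with a Pohozaev identity. For $\gamma=0$ and under decay assumptions it appears in \cite{Sun,Hur15}.

\begin{lemma}\label{l:scale}
We have
\begin{equation}\label{e:scale}
\sigma\Lambda-c^2\cK+\frac32\Big(a\int U^2+g\cC\Big)+4\gamma^2\Big(\frac16\int U^3+\cT\Big)=0.
\end{equation}
Equivalently, $4I=3\sigma\Lambda-c^2\cK+\frac12(a\int U^2+g\cC)$.
\end{lemma}

\begin{proof}
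Let $V_\lambda=\lambda V(\cdot/\lambda)$. We can write $I=\sum_{j=1}^4I_j$, where $I_j$ is homogeneous of degree $j$ under this scaling, and \eqref{e:scale} says that $\frac d{d\lambda}I(V_\lambda)=0$ at $\lambda=1$. So it suffices to show that $\|V_\lambda-V\|=O(|\lambda-1|)$.

We first claim that $(I''(V)-I''(0))[e_n,e_n]\to0$ whenever $e_n\rightharpoonup0$ in $\cH$. With $k_n=\frac12e_{n,\alpha}$ and $v_n=\Im(e_n+2B(f,k_n))$,
\[
I''(V)[e_n,e_n]=2\sigma\|k_n\|_2^2+\cF''(U)[v_n,v_n]+2\int E\,\Im B(k_n,k_n).
\]
Here $B(f,k_n)\to0$ uniformly, and hence in $\cA$. The function $B(k_n,k_n)$ is bounded in $L^2$ and tends to zero at each point of $\mathbb C_-$, so it tends to zero weakly. By \eqref{e:E1}, each term of $(\cF''(U)-\cF''(0))[\Im e_n,\Im e_n]$ is $O(\|\eta e_n\|_2\|e_n\|)$ for a fixed $\eta\in H^\infty$. This proves the claim.

Since $V_\lambda$ is critical for $\sum\lambda^{-j}I_j$, and $V_\lambda\to V$,
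\[
I''(V)(V_\lambda-V)=O\big(|\lambda-1|+\|V_\lambda-V\|^2\big).
\]
Suppose that $\|V_\lambda-V\|/|\lambda-1|\to\infty$ along a sequence $\lambda\to1$, and let $e_\lambda=(V_\lambda-V)/\|V_\lambda-V\|$. Then $I''(V)[e_\lambda,e_\lambda]\to0$. Also $e_\lambda\rightharpoonup0$, because $(V_\lambda-V)/(\lambda-1)$ converges as a distribution. By the claim, this contradicts the positivity of $I''(0)$.
\end{proof}

Let $N$ be the number of real zeros of $\varphi$ plus twice the number of its zeros in $\mathbb C_-$, counted with multiplicity. Then $\theta(+\infty)=-2\pi N$. To see this, divide $\varphi$ by a factor $\frac{\alpha-\alpha_0}{\alpha-i}$ for each real zero $\alpha_0$, and apply the argument principle. Put $ds=|Z_\alpha|\,d\alpha$ and $q=w/|Z_\alpha|$. Away from the zeros of $\varphi$, \eqref{e:Bern} reads
\begin{equation}\label{e:curv}
\sigma\frac{d\theta}{ds}=gU+\frac{q^2-c^2}2 .
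\end{equation}

\begin{lemma}\label{l:turn}
We have
\[
\frac12\int(q-c)^2ds+2\pi\sigma N=c^2\Lambda-c\gamma\cK+\frac{\gamma^2}2\int U^2-2g\int U(\Im f)^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi_r=\chi(\cdot/r)$ be smooth cutoffs that increase to $1$ as $r\to\infty$. Take $\dot V=H\chi_r+i\chi_r$ in \eqref{e:dI}. Then $\|k\|_2\to0$, and $\|B(f,k)\|_2\to0$ by \eqref{e:B}. Hence $\int E\chi_r\to0$. We have $\int A_2=\cK$, $\int A_3=0$ and $\||D|\chi_r\|_2\to0$, so \eqref{e:E2} gives
\[
a\int\chi_rU\to-\frac{\gamma^2}2\int U^2-g\cK .
\]
Since $|Z_\alpha|=1+|D|U+2(\Im f)^2$ and $w=c+\gamma(U+A_2)$, equation \eqref{e:curv} can be written as
\[
\sigma\theta_\alpha=\tfrac12(q-c)^2|Z_\alpha|+aU+c\gamma A_2+(gU-c^2)\big(|D|U+2(\Im f)^2\big).
\]
Integrate against $\chi_r$ and let $r\to\infty$.
\end{proof}

Eliminating $\cK$ between the two lemmas gives \eqref{e:intro}. We now derive the lower bounds.

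\begin{proposition}\label{p:lower}
Let $c=\gamma=1$, $\frac{125}{256}\le\sigma\le\sigma_1$ and $\|V\|\le R$. There is $C=C(R,\sigma_1)$ such that $I^+(V):=I(V)+Cg\|V\|^2$ has the following properties.
\begin{enumerate}
\item $4I^+(V)\ge(3\sigma-1)\Lambda(V)$.
\item If $\varphi$ has a zero in $\overline{\mathbb C_-}$, then $I^+(V)\ge7.8\,\sigma^2$.
\item Let $\sigma\ge2$. If $\varphi$ has no zero and the surface is not a graph, then $I^+(V)\ge0.84\,\sigma^2$. If in addition a translate of $\Im V$ is even, then $I^+(V)\ge1.68\,\sigma^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=\sqrt{3\sigma-1}>0.68$ and $b(\theta)=t^2(1-\cos\theta)$. Since $\Lambda=\int(1-\cos\theta)\,ds$, the two lemmas give
\[
4I=\int\Big(b+\frac{(q-1)^2}2\Big)ds+2\pi\sigma N+O(g\|V\|^2).
\]
This proves (1). Next let $\rho=\sqrt{b^2+2b}$ and $\lambda=b\pm\rho$. As $(1+b+\rho)(1+b-\rho)=1$,
\[
b+\frac{(q-1)^2}2+\lambda\frac{q^2-1}2=\frac{1+\lambda}2\Big(q-\frac1{1+\lambda}\Big)^2\ge0 .
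\]
We replace $\frac12(q^2-1)$ using \eqref{e:curv}, and choose the better sign at each point. The term $gU$ causes an error $O(g\|V\|^2)$, because $|\lambda||Z_\alpha|\lesssim|f||\varphi|$. Thus
\begin{equation}\label{e:calib}
4I^+\ge\sigma\int\big(\rho(\theta)|\theta_\alpha|-b(\theta)\theta_\alpha\big)\,d\alpha+2\pi\sigma N .
\end{equation}
The substitution $x=\cos\frac\theta2$ gives
\[
\int_0^{2\pi}\rho\,d\theta=4t\int_{-1}^1\sqrt{1+t^2-t^2x^2}\,dx=4t+4(1+t^2)\arctan t.
\]
If $N\ge1$, then \eqref{e:calib} yields
\[
I^+\ge\frac\sigma4\int_0^{2\pi}(1+b+\rho)\,d\theta=\sigma^2\Big(\frac{3\pi}2+\frac{3t}{1+t^2}+3\arctan t\Big).
\]
The last factor increases with $t$ and exceeds $7.8$ at $t=0.68$. This proves (2).

In case (3) we have $\theta(\pm\infty)=0$, so the term $b(\theta)\theta_\alpha$ integrates to zero. The function $|\theta|$ crosses $[0,\frac\pi2]$ at least twice. In the even case $\theta$ is odd about a point, and there are at least four crossings. On $[0,\frac\pi2]$ we have $\rho\ge\sqrt{9\sigma^2-1}\,(1-\cos\theta)$. Each crossing therefore contributes at least $\sigma\sqrt{9\sigma^2-1}\,(\frac\pi2-1)\ge1.68\,\sigma^2$ to the right side of \eqref{e:calib}.
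\end{proof}

\section{Compactness of Palais--Smale sequences}\label{s:Compact}

In this section $\gamma=1$. A Palais--Smale sequence at level $m$ is a sequence with $I(V_n)\to m$ and $I'(V_n)\to0$. We follow the scheme of concentration-compactness \cite{Lions}. The geometric input is the following form of the inequalities of P\'olya \cite{Polya} and Saint-Venant, in which the conformal map need not be injective.

\begin{lemma}\label{l:Polya}
Let $X\in\cA$ be holomorphic, with $0<L=\|X_\alpha\|_1<\infty$, and let $y=\Im X$. Then
\[
\frac{\cK(y)^3}{6L^2}\le\cT(y)\le\frac{\cK(y)^2}{16\pi}.
\]
\end{lemma}

\begin{proof}
All three quantities are M\"obius invariant, so we may work in the unit disc. Replacing $X(z)$ by $X(rz)$ and letting $r\to1$, we may assume that $X$ is holomorphic across the circle. In the metric $|X'|^2|dz|^2$ the disc has area $\cK$ and perimeter $L$. Its torsion function, which vanishes on the circle and has Laplacian $-1$, is $\psi=h-\frac12y^2$, where $h$ is the harmonic extension of the boundary values of $\frac12y^2$. The torsional rigidity is
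\[
\iint|\nabla\psi|^2=\iint y^2|\nabla y|^2-\iint|\nabla h|^2=2\cT .
\]
The metrics $(|X'|^2+\epsilon)|dz|^2$ are smooth and have nonpositive curvature. So it suffices to prove the inequalities for a smooth disc of nonpositive curvature, with area $\cK$, perimeter $L$ and torsional rigidity $2\cT$.

We use two classical facts about such a disc. Its simply connected subdomains satisfy the Euclidean isoperimetric inequality. Moreover, if $d$ is the distance to the boundary, then $\{d=t\}$ has length at most $L$ for almost every $t$. The second fact is the Fiala--Hartman inequality \cite{Hartman}. Both are recalled in \cite[Section 3]{KL}.

Let $x=\cK/L$. The set $\{d>t\}$ has area at least $L(x-t)$. The torsional rigidity is the maximum of $\iint(2v-|\nabla v|^2)$ over $v\in H^1_0$. The choice $v=\int_0^d(x-t)_+\,dt$ gives $2\cT\ge L\int_0^x(x-t)^2dt=\frac13Lx^3$.

For the upper bound, let $A(t)$ be the area of $\{\psi>t\}$. The components of this set are simply connected, and the flux of $-\nabla\psi$ through its boundary is $A(t)$. The isoperimetric and Cauchy--Schwarz inequalities give $4\pi A\le-AA'$. Hence $A(t)\le(\cK-4\pi t)_+$ and $2\cT=\int A\,dt\le\cK^2/(8\pi)$.
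\end{proof}

\begin{lemma}\label{l:local}
For each $R$ there is a constant $C_R$ with the following property. Assume that
\begin{equation}\label{e:nodrop}
\sigma>\tfrac{\sqrt2}3|c|^3+C_Rg .
\end{equation}
If $\|V_n\|\le R$, $I'(V_n)\to0$ and $V_n\rightharpoonup V$, then $f_n\to f$ in $L^2_{loc}$, $U_n\to U$ locally uniformly, and $I'(V)=0$.
\end{lemma}

\begin{proof}
Let $h_n=f_n-f$. Along a subsequence, $|h_n|^2d\alpha$ converges weakly to a measure. Let $\omega$ be a bounded interval whose endpoints are not atoms of this measure, and let $k_n$ be the part of $1_\omega h_n$ with frequencies $\xi\le-1$.

\emph{Step 1: the test function.} We have $\hat k_n\to0$ pointwise and boundedly, and
\[
\|k_n-1_\omega h_n\|_2\to0.
\]
Indeed, for $\chi\in C_c^\infty$, the functions $\widehat{\chi h_n}$ tend to zero pointwise and decay rapidly as $\xi\to+\infty$, uniformly in $n$. We then approximate $1_\omega$ by such $\chi$.

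Put $L_n=\|k_n\|_2^2$, $X_n=B(k_n,k_n)$ and $y_n=\Im X_n$. Then $X_n\to0$ uniformly outside $\omega$. Also $X_n\to0$ in $L^2$, since $|\hat X_n(\xi)|\lesssim|\xi|^{-1}\|\hat k_n\|^2_{L^2(\xi,0)}$. The functions $\dot V_n=2\partial_\alpha^{-1}k_n$ are bounded in $\cH$ and tend to zero in $\cA$. Moreover $B(f_n-k_n,k_n)\to0$ uniformly, and hence in $\cA$. So $\dot W_n=2X_n+o(1)$ in $\cA$, and \eqref{e:dI} gives
\begin{equation}\label{e:test}
\sigma L_n+\cF'(U_n)y_n\to0 .
\end{equation}

\emph{Step 2: decoupling.} Let $\eta_n=U_n-y_n$, which is bounded in $\cA$. Up to $o(1)$ in $L^1$, its derivative is $\Im(W_\alpha+2\varphi h_n+1_{\R\setminus\omega}h_n^2)$. By the choice of $\omega$,
\begin{equation}\label{e:equi}
\lim_{r\to0}\limsup_{n\to\infty}\ \sup\big\{|[\eta_n]|:\alpha\in\omega,\ |\alpha-\beta|<r\big\}=0 .
\end{equation}
The functions $|D|y_n=\Re k_n^2$ are bounded in $L^1$. They tend to zero as distributions and in $L^1(\R\setminus\omega)$. Hence $\int\eta_n|D|y_n\to0$ by \eqref{e:equi}. We also have
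\[
\iint[y_n]^2[\eta_n]^2d\nu\to0 .
\]
For $|\alpha-\beta|\ge r$ this follows from $\|y_n\|_2\to0$. For $\alpha,\beta\notin\omega$ it follows from the uniform convergence of $y_n$. On the remaining set it follows from \eqref{e:equi}. By the Cauchy--Schwarz inequality, all the mixed terms in $\iint[y_n+\eta_n]^3[y_n]\,d\nu$ then tend to zero. Thus
\[
\cK'(U_n)y_n=2\cK(y_n)+o(1),\qquad\cT'(U_n)y_n=4\cT(y_n)+o(1).
\]
Finally, $\int\Pi'(U_n)y_n\to0$, and
\[
\tfrac12|\cC'(U_n)y_n|\le\big(2\|U_n|D|U_n\|_1+\cK(U_n)\big)\|y_n\|_\infty\le C_RL_n .
\]

\emph{Step 3: conclusion.} Let $x_n=\cK(y_n)/L_n$ when $L_n\neq0$. By \eqref{e:test} and Lemma \ref{l:Polya},
\[
o(1)\ge L_n\big(\sigma-c^2x_n+\tfrac23x_n^3-C_Rg\big)\ge L_n\big(\sigma-\tfrac{\sqrt2}3|c|^3-C_Rg\big).
\]
So $L_n\to0$, and $f_n\to f$ in $L^2_{loc}$. Then $W_{n,\alpha}\to W_\alpha$ in $L^1_{loc}$. As $W_n$ is bounded in $L^2$, it converges to $W$ locally uniformly. For $\chi\in C_c^\infty$ the commutator of $|D|$ and $\chi$ is bounded on $L^2$, so $\cK(\chi(U_n-U))\to0$. It follows that $\cF'(U_n)v\to\cF'(U)v$ for $v\in C_c^\infty$, and by density for $v\in\cA$. For fixed $\dot V$ we have $B(f_n-f,k)\to0$ in $\cA$, so we can pass to the limit in \eqref{e:dI}.
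\end{proof}

The only remaining loss of compactness comes from translations.

\begin{proposition}\label{p:profiles}
Assume \eqref{e:sub} and \eqref{e:nodrop}. Let $V_n$ be a Palais--Smale sequence at level $m$ with $\|V_n\|\le R$. Along a subsequence, there are finitely many nonzero critical points $V^j$, each a weak limit of translates of $V_n$, such that $\sum\|V^j\|^2\le R^2$ and
\begin{equation}\label{e:split}
m-\sum_jI(V^j)\ge\Big(\sigma-\frac{c^4}{4a}\Big)\Big(\lim_n\Lambda(V_n)-\sum_j\Lambda(V^j)\Big)\ge0 .
\end{equation}
If $m\ne0$, the family $(V^j)$ is not empty. If all $\Im V_n$ are even, then for each $j$ either a translate of $\Im V^j$ is even, or a translate of its reflection equals $\Im V^i$ for some $i\neq j$.
\end{proposition}

\begin{proof}
We successively extract subsequences and centers $x_n^j$, with $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that $V_n(\cdot+x_n^j)\rightharpoonup V^j\ne0$. Then $\sum\|V^j\|^2\le R^2$, and each $V^j$ is critical by Lemma \ref{l:local}. Since $I''(0)$ is positive definite, zero is an isolated critical point. So the process stops. At that stage $V_n(\cdot+x_n)\rightharpoonup0$ for every sequence $x_n$ that diverges from all the centers. By Lemma \ref{l:local},
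\begin{equation}\label{e:outer}
\lim_{r\to\infty}\limsup_{n\to\infty}\ \sup\big\{|U_n(\alpha)|:|\alpha-x_n^j|>r\text{ for all }j\big\}=0 .
\end{equation}
In the even case, $-x_n^j$ must stay at bounded distance from one of the centers along a subsequence. This gives the last assertion.

The action is the integral of the density
\[
\Big(2\sigma(\Re f)^2-c^2U\Re f+\frac a2U^2\Big)+U\Big(\frac{U^2}6-\frac{c^2}2\Re f^2+\frac g2U|D|U\Big)+\frac{A_4}{24}.
\]
On $|\alpha-x_n^j|\le r$ the first two terms converge in $L^1$ after translation, and Fatou's lemma applies to $A_4\ge0$. Elsewhere we bound the density from below by
\[
\Big(\sigma-\frac{c^4}{4a}\Big)2(\Re f_n)^2-C|U_n|\big(|f_n|^2+U_n^2\big).
\]
Letting $n\to\infty$ and then $r\to\infty$, we obtain \eqref{e:split} from \eqref{e:outer}.

If the family is empty, then $V_n$ and $W_n$ tend to zero uniformly. Hence $B(f_n,f_n)\to0$ in $\cA$, and
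\[
I'(V_n)V_n=2\sigma\Lambda(V_n)+\cF'(U_n)U_n+o(1)=2I(V_n)+O(\|U_n\|_\infty)+o(1).
\]
This forces $m=0$.
\end{proof}

\section{Solitary waves with velocity comparable to \texorpdfstring{$c_*$}{c*}}\label{s:Large}

The substitution $W\mapsto\ell^{-1}W(\ell\,\cdot)$ preserves \eqref{e:Bern} if the parameters are changed by
\begin{equation}\label{e:rescale}
(\sigma,g,\gamma,c)\mapsto\Big(\frac{\tau^2\sigma}{\ell^3},\frac{\tau^2g}\ell,\tau\gamma,\frac{\tau c}\ell\Big),\qquad\ell,\tau>0.
\end{equation}
In this section $c>0$, and we normalize $c=\gamma=1$. The conditions $c\le\frac45c_*$ and $c\le\frac12c_*$ become $\sigma\ge\sigma_0:=\frac{125}{256}$ and $\sigma\ge2$. Note that $\sigma_0>\frac{\sqrt2}3$.

\begin{proposition}\label{p:large}
For each $\sigma_1\geq\sigma_0$ there is $g_0>0$ such that an $H^\infty$ solitary wave exists whenever $c=\gamma=1$, $\sigma_0\le\sigma\le\sigma_1$ and $0\le g\le g_0$. If $\sigma\ge2$, its surface can be taken to be a graph.
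\end{proposition}

We write $I^0$ for the action with $g=0$. We first exhibit a path on which $I^0$ stays below the thresholds of Proposition \ref{p:lower}.

\begin{lemma}\label{l:path}
Let $\zeta=(1+i\alpha)^{-1}$, $V^*=-\frac{2i}3(\zeta+\zeta^2)$ and $V^*_\ell=\ell V^*(\cdot/\ell)$. Then $\Im V^*$ is even, $I^0(V^*_\ell)\to-\infty$ as $\ell\to\infty$, and
\[
\sup_{\ell>0}I^0(V^*_\ell)\le M(\sigma):=\min\{1.1+3\sigma^2,\ 3.3+0.8\,\sigma^2\}.
\]
Moreover $M(\sigma)<7.8\,\sigma^2$ for $\sigma\ge\sigma_0$, and $M(\sigma)<1.68\,\sigma^2$ for $\sigma\ge2$.
\end{lemma}

\begin{proof}
Since $\zeta_\alpha=-i\zeta^2$, we have $f=-\frac13(\zeta^2+2\zeta^3)$ and $W=-i\zeta P$, where
\[
P=\tfrac23+\tfrac23\zeta-\tfrac1{27}\zeta^2-\tfrac19\zeta^3-\tfrac4{45}\zeta^4 .
\]
The variable $z=2\zeta-1$ runs over the unit circle, and $|\zeta|^2d\alpha$ is $\pi$ times the normalized arc length. We find
\[
1080\,P=1049+271z-91z^2-39z^3-6z^4.
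\]
Hence $\zeta P=\sum_{j=0}^5b_jz^j$ and $|P|^2=\sum_{|j|\le4}r_{|j|}z^j$, with
\begin{align*}
2160\,(b_j)&=(1049,\ 1320,\ 180,\ -130,\ -45,\ -6),\\
1080^2\,(r_j)&=(1183680,\ 263401,\ -105482,\ -42537,\ -6294).
\end{align*}
It follows that $\Lambda=\frac{7\pi}{18}$ and
\begin{gather*}
\frac{\cK}\pi=\sum_{j=1}^5jb_j^2=0.39998\ldots,\qquad\frac1\pi\int U^2=\frac{r_0}2=0.50740\ldots,\\
\frac1\pi\int U^3=-\frac34\sum_{j=0}^4b_jr_j=-0.46921\ldots.
\end{gather*}
Lemma \ref{l:Polya} gives $\cT\le0.01\pi$. Therefore
\[
\pi^{-1}I^0(V^*_\ell)\le\tfrac7{18}\sigma\ell-0.199\,\ell^2+0.254\,\ell^3-0.068\,\ell^4 .
\]
We use $\frac7{18}\sigma\ell\le\kappa\ell^2+\frac{49\sigma^2}{1296\kappa}$ with $\kappa=0.04$ and with $\kappa=0.15$. The nonzero critical points of $(\kappa-0.199)\ell^2+0.254\ell^3-0.068\ell^4$ solve a quadratic equation. The maximum is attained at $\ell=2.291\ldots$ and at $\ell=2.666\ldots$ respectively, and it is less than $0.347$ and $1.03$. This gives the bounds $\pi(0.347+0.946\,\sigma^2)$ and $\pi(1.03+0.253\,\sigma^2)$. The last assertion holds because $4.8\,\sigma_0^2>1.14$ and $0.88\cdot4>3.3$.
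\end{proof}

Next comes the a priori bound.

\begin{lemma}\label{l:bound}
Given $\sigma_1$ and $m_1$, there is $R$ with the following property. Let $\sigma_0\le\sigma\le\sigma_1+1$, and let $V_n$ be a Palais--Smale sequence for $I^0$ at a level $m\le m_1$, with $\Lambda(V_n)$ bounded. Then $\limsup\|V_n\|<R$.
\end{lemma}

\begin{proof}
We first show that $V_n$ is bounded. Drop the index $n$, let $u=\Im V$, and suppose that $\Sigma=1+\|u\|_2^2+\|u\|_3^3\to\infty$. Since $\|u_\alpha\|_2$ is bounded, interpolation gives
\[
\|u\|_\infty\lesssim\Sigma^{1/5},\qquad\|u\|_{\dot H^{1/2}}+\|\hat V\|_1\lesssim\Sigma^{1/4}.
\]
Let $v=u$ or $v=|u|$, and take $\dot V=Hv+iv$. By \eqref{e:B}, the differences $U-u$ and $\Im\dot W-v$ are $O(1)$ in $L^\infty\cap\dot H^{1/2}$ and $O(\Sigma^{1/4})$ in $L^2$. In both $I^0(V)$ and $(I^0)'(V)\dot V$, the terms coming from $\Lambda$, $\cK$ and $\cT$ are thus $O(\Sigma^{9/10})$. In the other terms, replacing $U$ by $u$ and $\Im\dot W$ by $v$ costs $O(\Sigma^{19/20})$. Hence the three quantities
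\[
\int\Big(\frac{u^2}2+\frac{u^3}6\Big),\qquad\int\Big(u^2+\frac{u^3}2\Big),\qquad\int\Big(u|u|+\frac{|u|^3}2\Big)
\]
are $o(\Sigma)$. The first two give $\|u\|_2^2=o(\Sigma)$, and the third then gives $\|u\|_3^3=o(\Sigma)$. This is a contradiction.

Now \eqref{e:split} and Proposition \ref{p:lower}(1) show that $m\ge0$ and $\limsup\Lambda(V_n)\le Cm$, with $C$ absolute. Suppose that no uniform $R$ exists. A diagonal argument, in which the values of $\sigma$ are made to converge, then produces an unbounded Palais--Smale sequence with $\Lambda\le Cm_1+1$. We have just excluded this.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:large}]
Take $R$ from Lemma \ref{l:bound}, with $m_1=M(\sigma_1+1)+1$. Let $\chi$ be smooth, equal to $1$ on $[0,R+1]$ and to $0$ on $[R+2,\infty)$. Put
\[
\tilde I_\sigma(V)=I^0(V)+\frac g2\chi(\|V\|)\Big(\int U^2+\cC(U)\Big).
\]
Then $\tilde I_\sigma=I$ for $\|V\|\le R+1$, and $\tilde I_\sigma-I^0=O(g)$ in $C^1$, uniformly on $\cH$.

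\emph{Step 1: the cutoff is not active.} If $g_0$ is small and $\sigma\in[\sigma_0,\sigma_1+1]$, then every Palais--Smale sequence for $\tilde I_\sigma$ with $\Lambda$ bounded and level in $[0,m_1]$ has $\limsup\|V_n\|\le R$. Indeed, a subsequence with norms above $R+2$ would contradict Lemma \ref{l:bound} directly. If the upper limit belonged to $(R,R+2]$ for a sequence of parameters with $g\to0$, a diagonal sequence would again contradict that lemma.

\emph{Step 2: the mountain pass.} Fix $\sigma_*\in[\sigma_0,\sigma_1]$, and let $\sigma\in[\sigma_*,\sigma_*+1]$. We work in the subspace where $\Im V$ is even. The gradient of $\tilde I_\sigma$ preserves it, so its Palais--Smale sequences are Palais--Smale sequences in $\cH$. Fix $\ell$ so large that $\tilde I_\sigma(V^*_\ell)<0$ for all these $\sigma$. Let $m(\sigma)$ be the infimum of $\max\tilde I_\sigma$ over the paths from $0$ to $V^*_\ell$. The function $m$ is nondecreasing. By the positivity of $I''(0)$ and Lemma \ref{l:path},
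\[
0<m(\sigma_*)\le m(\sigma)\le M(\sigma)+O(g).
\]
We now use Struwe's argument \cite{Struwe}. Let $m$ be differentiable at $\sigma$, and put $K=m'(\sigma)+3$. For small $\epsilon>0$ there is a path on which $\tilde I_{\sigma+\epsilon}\le m(\sigma)+(K-1)\epsilon$. Since $\tilde I_{\sigma+\epsilon}-\tilde I_\sigma=\epsilon\Lambda$, we have $\Lambda\le K$ at those points of the path where $\tilde I_\sigma\ge m(\sigma)-\epsilon$. Suppose that for some $\eta>0$ we had $\|\tilde I_\sigma'\|\ge\eta$ on the set
\[
\big\{|\tilde I_\sigma-m(\sigma)|\le\eta,\ \Lambda^{1/2}\le K^{1/2}+1\big\}.
\]
Apply the flow of $-\nabla\tilde I_\sigma/(1+\|\nabla\tilde I_\sigma\|)$, cut off near the endpoints, for unit time. As $\Lambda^{1/2}$ is $1$-Lipschitz, for small $\epsilon$ this would push the whole path below $m(\sigma)$, which is impossible. So $\tilde I_\sigma$ has a Palais--Smale sequence at level $m(\sigma)$ with $\Lambda$ bounded.

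This holds for almost every $\sigma$, and the bound of Step 1 does not depend on $\sigma$. Let $\sigma\downarrow\sigma_*$ and take a diagonal sequence. At the parameter $\sigma_*$ itself we obtain a Palais--Smale sequence for $I$, with $\Im V_n$ even, $\|V_n\|<R+1$ and level $0<m\le M(\sigma_*)+O(g)$.

\emph{Step 3: the solitary wave.} For small $g_0$, Proposition \ref{p:profiles} applies with the radius $R+1$. It gives a nonempty family of nonzero critical points with
\[
\sum_jI^+(V^j)\le M(\sigma_*)+O(g).
\]
Each term is nonnegative by Proposition \ref{p:lower}(1). For small $g_0$ the sum is less than $7.8\,\sigma_*^2$. By Propositions \ref{p:lower}(2) and \ref{p:crit}, every $V^j$ gives an $H^\infty$ solitary wave. If $\sigma_*\ge2$, the sum is less than $1.68\,\sigma_*^2$. Each wave is either even about a point or accompanied by its reflection. So each surface is a graph, by Proposition \ref{p:lower}(3).
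\end{proof}

\section{Solitary waves with small velocity}\label{s:Small}

It remains to treat the velocities for which $a=g+c\gamma$ is small. After rescaling, the action is then close to that of the Benjamin equation \cite{Benjamin}. Its quadratic part degenerates as $c\to c_1$, so the estimates have to be uniform up to this endpoint.

\begin{proposition}\label{p:small}
There is $a_0>0$ such that, if $\sigma=\gamma=1$, $g\geq0$ and $c^4<4a\le4a_0$, then there is an $H^\infty$ solitary wave of velocity $c$ whose surface is a graph.
\end{proposition}

Set $\epsilon=a^{3/2}$, $r=c^2/(2\sqrt a)\in[0,1)$ and $\mu=1-r$. Note that $|c|+g\lesssim a^{1/4}$. For $V\in\cH$ let $u=\Im V$, $u^\sharp=\Im B(f,f)$ and $\tilde U=u+\epsilon u^\sharp$. A change of variables gives
\[
a^{-5/2}I\big(aV(\sqrt a\,\cdot)\big)=\frac12\fq+\frac16\int u^3+\cR,\qquad\fq=\int\big(u_\alpha^2-2ru|D|u+u^2\big),
\]
where
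\[
\cR=\epsilon\int\Big(u+\frac\epsilon2u^\sharp\Big)(1-2r|D|)u^\sharp+\frac16\int(\tilde U^3-u^3)+\frac{g\sqrt a}2\cC(\tilde U)+\epsilon\cT(\tilde U).
\]

\begin{lemma}\label{l:R}
If $a\le1$ and $\fq\le K\mu^{3/2}$, then $|\cR(V)|+|\cR'(V)V|\le C_Ka^{3/4}\fq$.
\end{lemma}

\begin{proof}
The symbol of $\fq$ is comparable to $(|\xi|-1)^2+\mu$. Split $u=u_1+u_2$ and $f=f_1+f_2$, where the first parts carry the frequencies $||\xi|-1|<\frac14$. With constants depending only on $K$,
\[
\|u\|_{H^1}\lesssim(\fq/\mu)^{1/2},\qquad\|u_2\|_{H^1}\lesssim\fq^{1/2},\qquad\|\hat u\|_1\lesssim\mu^{-1/4}\fq^{1/2}\lesssim\mu^{1/2}.
\]
The function $B(f_1,f_1+2f_2)$ has frequencies $|\xi|\ge\frac34$, so its $H^1$ norm is $O(\|f_1\|_\infty\|f\|_2)$. Also $\|B(f_2,f_2)\|_\cA\lesssim\fq$. Hence $\|u^\sharp\|_\cA\lesssim\fq^{1/2}$.

Every term of $\cR$ has a coefficient $O(a^{3/4})$. We check that the corresponding integrals are $O(\fq)$. In the first integral only the contribution of $u_1$ needs comment. The function $B(f_1,f_1)$ has no frequency in common with $u_1$, and
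\[
\|u_1\|_2\|B(f_2,f+f_1)\|_2\lesssim\|u_1\|_2\|f_2\|_2\|\hat u\|_1\lesssim\fq .
\]
In $\int\tilde U^3$ and $\cC(\tilde U)$, the terms with one factor $u^\sharp$ are $O(\|u\|_\infty\|u\|_{H^1}\|u^\sharp\|_2)$, and those with more are $O(\|u^\sharp\|_\cA^2)$. Three frequencies of $u_1$ cannot add up to zero. So $\cC(u_1)=0$ and $|\cC(u)|\lesssim\|\hat u\|_1\|u\|_{H^1}\|u_2\|_{H^1}\lesssim\fq$. Finally, $\cT(\tilde U)\lesssim\|\tilde U\|_\infty^2\|\tilde U\|^2_{H^{1/2}}\lesssim\fq$.

This bounds $\cR(tV)$ for $0\le t\le1$. As $\cR(tV)$ is a polynomial in $t$ of degree at most $8$, its derivative at $t=1$ obeys the same bound, up to a constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a constant $K$ chosen below, put
\[
\tilde I=\frac12\fq+\frac16\int u^3+\chi\Big(\frac{\fq}{K\mu^{3/2}}\Big)\cR .
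\]
If $a_0$ is small in terms of $K$, then Lemma \ref{l:R} gives, on all of $\cH$,
\begin{equation}\label{e:AR}
\frac14\fq\le\tilde I-\frac16\int u^3\le\fq,\qquad3\tilde I(V)-\tilde I'(V)V\ge\frac14\fq .
\end{equation}
Fix a real Schwartz function $\eta\ne0$ with $\hat\eta$ supported in $(-\frac1{10},\frac1{10})$, and let
\[
u_0=\sqrt\mu\,\eta(\sqrt\mu\,\alpha)\cos\alpha-\mu\,\eta(\sqrt\mu\,\alpha)^2 .
\]
Then $\fq(u_0)\lesssim\mu^{3/2}$ and $\int u_0^3=-\frac32\mu^{3/2}\int\eta^4-\mu^{5/2}\int\eta^6$. Along the ray $u=tu_0$, $t\geq0$, the functional $\tilde I$ thus tends to $-\infty$ and stays below $C_1\mu^{3/2}$. The constant $C_1$ is absolute, and we choose $K=25C_1$.

By \eqref{e:AR}, $\tilde I$ has a positive lower bound on a small sphere about zero. The mountain pass lemma gives a Palais--Smale sequence at a level in $(0,C_1\mu^{3/2}]$. By \eqref{e:AR} again, it is bounded and has $\limsup\fq\le12C_1\mu^{3/2}$. So the cutoff is not active. Undoing the scaling, we obtain a Palais--Smale sequence for $I$ at a positive level, with norms $O(a^{3/4})$. For small $a_0$, condition \eqref{e:nodrop} holds with $R=1$. Proposition \ref{p:profiles} gives a nonzero critical point of norm $O(a^{3/4})$. By Proposition \ref{p:crit}, $\|f\|_\infty$ is small, so this is a solitary wave whose surface is a graph.
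\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
By \eqref{e:rescale} we may take $\sigma=\gamma=1$, so that $g\le\delta^{1/3}$. We require $\delta^{1/3}\le a_0/2$. If $c_1<c\le a_0/2$, then Proposition \ref{p:small} applies. If $a_0/2<c\le\frac45c_*$, we rescale with $\ell=c$ and $\tau=1$. The new surface tension is $c^{-3}\in[\sigma_0,(2/a_0)^3]$, and the new gravity is at most $2\delta^{1/3}/a_0$. For small $\delta$, Proposition \ref{p:large} applies.
\end{proof}

\section{The range of parameters without physical solitary waves}\label{s:Non}

In this section we prove Theorem \ref{t:nonexist}. By \eqref{e:rescale} we take $\sigma=g=1$, so that $|c|$ and $|\gamma|$ are at most $\delta^{1/4}$. All implicit constants are absolute. Suppose that $W$ is a physical solitary wave. It is smooth by Proposition \ref{p:crit}. We shall bound $U$ by an absolute constant and then contradict \eqref{e:scale}.

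At a positive maximum of $U$ we have $|D|U\ge0$, so $Z_\alpha>0$ and $\theta_\alpha=U_{\alpha\alpha}/Z_\alpha\le0$. By \eqref{e:Bern},
\[
U\le\tfrac12c^2\le1 .
\]
Let $h=-\inf U$, and suppose that $h$ is large. After a translation, $U(0)=-h$. The half-plane $\{y<-h\}$ does not meet the surface, so it lies in the fluid. The fluid lies to the right of the oriented curve $Z(\R)$, and hence $Z_\alpha(0)>0$. Put
\[
v=U+h\in[0,h+1],\qquad d\mu=\frac{v\,d\alpha}{\pi\alpha^2}.
\]
Then
\begin{equation}\label{e:mass}
\mu(\R)=-|D|U(0)=1-Z_\alpha(0)\le1 .
\end{equation}

For pure gravity waves, the amplitude can be bounded in terms of the vorticity by an argument at the trough; compare \cite{LWW}. With surface tension the curvature at the trough is not controlled, so we average over a suitable scale.

\begin{lemma}\label{l:depth}
If $\delta$ is small and $h$ exceeds an absolute constant, then $\gamma^2h\le\frac52$.
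\end{lemma}

\begin{proof}
Suppose that $\gamma^2h>\frac52$. Let $\omega(t)=\min\{|t|,|t|^{-1}\}$. Since $\int_0^\infty\omega(\alpha/\beta)\,d\beta/\beta=2$, by \eqref{e:mass} there is $\beta\in[1,\sqrt h]$ with
\[
\int\omega(\alpha/\beta)\,d\mu\lesssim\eta:=\frac1{\log h}.
\]
Put $m=\mu(\{|\alpha|>\beta\})\in[0,1]$. Let $\chi=\beta^{-1}\chi_0(\cdot/\beta)$, where $\chi_0\in C_c^\infty(-1,1)$ is a fixed nonnegative function of integral one. By \eqref{e:Bab}, $|\int\chi E|\lesssim\beta^{-1}\le1$. We estimate the terms of \eqref{e:E2} from below.

First, $\int\chi v\lesssim\beta$ by \eqref{e:mass}. Therefore
\[
\int\chi\Pi'(U)=\tfrac12\gamma^2h^2-ah+O(\gamma^2h^{3/2}).
\]
Next, $\big|\pi\alpha^2|D|\chi+1_{|\alpha|>\beta}\big|\lesssim\omega(\alpha/\beta)$, and $U^2-c^2U$ differs from $v(v-2h-c^2)$ by a constant. So
\[
\int\chi|D|(U^2-c^2U)=\int(v-2h-c^2)\,\pi\alpha^2|D|\chi\,d\mu\ge hm-O(\eta h).
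\]
The term $A_2$ is nonnegative. It remains to consider
\[
\int\chi A_3=\frac1{2\pi}\iint\chi(\alpha)\frac{(v(\alpha)-v(t))^3}{(\alpha-t)^2}\,d\alpha\,dt .
\]
For $|t|>2\beta$ we bound the cube from below by $-(h+1)^2v(t)$. This region contributes at least $-\frac12h^2m-O(\eta h^2)$. On $(-2\beta,2\beta)^2$ we symmetrize in $\alpha$ and $t$, which produces the kernel
\[
\frac{\chi(\alpha)-\chi(t)}{(\alpha-t)^2}=\frac{\chi'(\alpha)}{\alpha-t}+O(\beta^{-3}).
\]
We expand the cube and take principal values. The integral of this kernel in either variable is $O(\beta^{-2})$. It also defines an operator of norm $O(\beta^{-2})$ on $L^3$ and on $L^{3/2}$, by the boundedness of $H$. This region therefore contributes
\[
O\Big(\beta^{-2}\int_{|\alpha|<2\beta}v^3\Big)=O\Big(h^2\int\omega(\alpha/\beta)\,d\mu\Big)=O(\eta h^2).
\]
We add these estimates and use $h<\frac25\gamma^2h^2$ and $|a-1|\le\delta^{1/2}$. The result is
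\begin{align*}
\int\chi E&\ge(1-m)\big(\tfrac12\gamma^2h^2-h\big)+\tfrac m3\gamma^2h^2-O(\eta+\delta^{1/2})\gamma^2h^2\\
&\ge\big(\tfrac1{10}-O(\eta+\delta^{1/2})\big)\gamma^2h^2 .
\end{align*}
Since $\gamma^2h^2>h$, this is impossible for large $h$ and small $\delta$.
\end{proof}

The next step uses \eqref{e:force}, which expresses the conservation of horizontal momentum. A flow force function was used in \cite{KLW} to exclude subcritical gravity waves in finite depth.

\begin{lemma}\label{l:depth2}
If $\delta$ is small, then $h$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $h\ge1$ and $\gamma^2h\le\frac52$. Then $|U|\le h$, and
\[
\Pi(U)\ge\big(\tfrac a2-\tfrac5{12}\big)U^2\ge\tfrac1{13}U^2,\qquad(\Im S)^2\le(2c^2+2\gamma^2h^2)U^2\le6hU^2 .
\]
Let $P_\beta$ be the Poisson kernel, and let $n(\beta)=\sup(P_\beta*U^2)$, which is nonincreasing in $\beta$. Every holomorphic $X\in L^2$ satisfies
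\[
|X'(\alpha-i\beta)|\le\beta^{-1}(P_\beta*|\Im X|)(\alpha).
\]
At depths $\beta\ge2h$ we thus have $|Z'|\ge\frac12$, and \eqref{e:force} gives $|\Phi'|\le|S'|^2\le6h\,n(\beta)/\beta^2$. Integrating from infinite depth, we get $P_\beta*\Im\Phi\le6h\,n(\beta)/\beta$. Since $\Im\Phi\ge\frac1{13}U^2-2$,
\[
\tfrac1{13}n(\beta)\le2+\frac{6h}\beta n(\beta).
\]
Hence $n(156h)\le52$.

On the other hand, \eqref{e:mass} gives $(P_\beta*v)(0)\le\beta$ for all $\beta>0$. So $(P_{h/2}*U)(0)\le-h/2$, and $(P_{h/2}*U^2)(0)\ge h^2/4$. As $P_{156h}\ge\frac1{312}P_{h/2}$, we conclude that $h^2\le4\cdot312\cdot52$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonexist}]
We now know that $\|U\|_\infty\lesssim1$. Since $||D|U|\le2|f|+|f|^2$,
\[
\cK+|\cC|\lesssim\|U\|_2\Lambda^{1/2}+\Lambda .
\]
Let $\mathcal V=\int U^2+\cC=\int_{Z(\R)}y^2\,dx$. The wave is physical, so by Green's theorem $\mathcal V$ is the integral of $2|y|$ over the symmetric difference of the fluid domain and $\{y<0\}$. In particular $\mathcal V\ge0$. From $\int U^2=\mathcal V-\cC$ and the previous bound we get $\int U^2+\cK\lesssim\Lambda+\mathcal V$. The velocity is subcritical and $\cT\geq0$, so \eqref{e:scale} gives
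\[
\Lambda+\frac32\mathcal V\le c^2\cK-\frac32c\gamma\int U^2-\frac23\gamma^2\int U^3\lesssim\delta^{1/2}(\Lambda+\mathcal V).
\]
For small $\delta$ this forces $\Lambda=0$. Hence $W=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benjamin} T. B. Benjamin, Solitary and periodic waves of a new kind, \emph{Philos. Trans. Roy. Soc. London Ser. A} 354 (1996).

\bibitem{BC} H. Brezis and J.-M. Coron, Convergence of solutions of $H$-systems or how to blow bubbles, \emph{Arch. Rational Mech. Anal.} 89 (1985).

\bibitem{Buffoni} B. Buffoni, Existence by minimisation of solitary water waves on an ocean of infinite depth, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).

\bibitem{CSV} A. Constantin, W. Strauss and E. V\u{a}rv\u{a}ruc\u{a}, Global bifurcation of steady gravity water waves with critical layers, \emph{Acta Math.} 217 (2016).

\bibitem{Crapper} G. D. Crapper, An exact solution for progressive capillary waves of arbitrary amplitude, \emph{J. Fluid Mech.} 2 (1957).

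\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, Transversality in elliptic Morse theory for the symplectic action, \emph{Duke Math. J.} 80 (1995).

\bibitem{GW11} M. D. Groves and E. Wahl\'en, On the existence and conditional energetic stability of solitary gravity-capillary surface waves on deep water, \emph{J. Math. Fluid Mech.} 13 (2011).

\bibitem{GW15} M. D. Groves and E. Wahl\'en, Existence and conditional energetic stability of solitary gravity-capillary water waves with constant vorticity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015).

\bibitem{Hartman} P. Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} 86 (1964).

\bibitem{HLTZ} T.-Y. Hsiao, Z. Liang, G. To and Y. Zhang, Existence of pure capillary solitary waves in constant vorticity flows, arXiv:2602.01431.

\bibitem{Hur12} V. M. Hur, No solitary waves exist on 2D deep water, \emph{Nonlinearity} 25 (2012).

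\bibitem{Hur15} V. M. Hur, Kinetic, potential and surface tension energies of solitary waves in deep water, arXiv:1509.00317.

\bibitem{ITcap} M. Ifrim and D. Tataru, The lifespan of small data solutions in two dimensional capillary water waves, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{ITvort} M. Ifrim and D. Tataru, Two-dimensional gravity water waves with constant vorticity I: Cubic lifespan, \emph{Anal. PDE} 12 (2019).

\bibitem{ITno} M. Ifrim and D. Tataru, No solitary waves in 2D gravity and capillary waves in deep water, \emph{Nonlinearity} 33 (2020).

\bibitem{IK} G. Iooss and P. Kirrmann, Capillary gravity waves on the free surface of an inviscid fluid of infinite depth. Existence of solitary waves, \emph{Arch. Rational Mech. Anal.} 136 (1996).

\bibitem{KL} M. Khalile and V. Lotoreichik, Spectral isoperimetric inequalities for Robin Laplacians on 2-manifolds and unbounded cones, arXiv:1909.10842.

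\bibitem{KLW} V. Kozlov, E. Lokharu and M. H. Wheeler, Nonexistence of subcritical solitary waves, \emph{Arch. Ration. Mech. Anal.} 241 (2021).

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985).

\bibitem{LWW} E. Lokharu, E. Wahl\'en and J. Weber, On the amplitude of steady water waves with favorable constant vorticity, \emph{J. Math. Fluid Mech.} 25 (2023).

\bibitem{LH} M. S. Longuet-Higgins, Capillary-gravity waves of solitary type on deep water, \emph{J. Fluid Mech.} 200 (1989).

\bibitem{Polya} G. P\'olya, Two more inequalities between physical and geometrical quantities, \emph{J. Indian Math. Soc.} 24 (1960).

\bibitem{RW} J. Rowan and L. Wan, Existence of two-dimensional deep capillary solitary water waves with constant vorticity, arXiv:2408.03428.

\bibitem{SvdB} D. Smets and J. B. van den Berg, Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations, \emph{J. Differential Equations} 184 (2002).

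\bibitem{Struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988).

\bibitem{Sun} S. M. Sun, Some analytical properties of capillary-gravity waves in two-fluid flows of infinite depth, \emph{Proc. Roy. Soc. London Ser. A} 453 (1997).

\end{thebibliography}
\end{document}
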